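# A SHORT PROOF OF THE HALPHEN BOUND FOR LINEAR SERIES ON SPACE CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiantini and Ciliberto bounded from below the degree of a primary linear series on a space curve lying on no surface of degree less than $s$. We give a short, self-contained proof of their theorem and of the descent lemma on which it rests. The proof consists in restricting one matrix of linear forms to a general line, and it works in every characteristic.

## 0. Introduction.

Let $\Gamma\subset\mathbf P^3$ be an integral curve of degree $d>s^2-s$ which lies on no surface of degree less than $s$. If $d=ps-r$ with $0\le r<s$, then its genus satisfies Halphen's inequality

$$g\le \frac{d^2}{2s}+\frac{d(s-4)}2+1-\frac r2\Big(s-r-1+\frac rs\Big).\tag{!}$$

The classical proofs ([GP], [H]) study the general plane section of $\Gamma$, with tools such as uniform position and Laudal's lifting lemma. The latter fails in positive characteristic ([Bo]). A proof of (!) in every characteristic, by wall-crossing in the derived category, is given in [MS].

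Chiantini and Ciliberto showed that (!) is the case $N=0$ of a sharp lower bound for the degree of a *primary* series $g^N_\delta$, that is, of one not containing the plane sections ([CC], proposition 4.1 and theorem 4.4). Their proof has two parts. The first is a *descent lemma* for the function $h^0\mathcal O_C(D+nH)$. It is obtained, in characteristic zero, by building a family of linear systems of plane curves over an étale neighbourhood in $(\mathbf P^3)^*$ and applying to it an earlier result of theirs with Di Gennaro, quoted there as [CCD2], proposition 4. The second part is a numerical minimization. I know of no other proof. The descent lemma is quoted and applied in [CCG], which also points to work of Schlesinger on non-integral curves; I have not compared his arguments with the one below.

The present proof keeps this division, but establishes the descent lemma directly. We take the sections of a line bundle on the curve and impose only their *linear* relations. This defines a sheaf on $\mathbf P^3$. The curve may fail to lie in the support of its torsion, may lie on a surface in that support, or may be a component of it. These three positions give the three alternatives of the descent lemma, through a single dimension count on a general line. We need no families of planes, no uniform position and no lifting theorem. Beyond basic sheaf cohomology, we use only the splitting of vector bundles on $\mathbf P^1$.

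Some of the ideas have ancestors. For finite sets of points it is classical to extract a hypersurface from the equations of low degree when the Hilbert function has a special shape ([GP], [EP], [BGM]). Linear presentations of line bundles on curves are the main tool of [GLP]. The three terms of our dimension count correspond to the three kinds of blocks in Kronecker's normal form for a pencil of matrices. A recursive definition of the minimal function appears in [CCG].

After fixing notation in §1, we prove the descent lemma in §2. In §3 the minimization is reduced to the monotonicity of one map, and the minimal function is computed. The bound follows in §4. The classification of extremal series and the results in $\mathbf P^r$ of [CC] are not treated.

## 1. Notation.

The ground field is algebraically closed, of any characteristic. Throughout, $\Gamma\subset\mathbf P^3$ is an integral curve of degree $d$, with normalization $\sigma:C\to\Gamma$ of genus $g$. The class of a plane section on $C$ is $H$, and $D$ is a divisor of degree $\delta$ on $C$. We write $\mathcal O=\mathcal O_{\mathbf P^3}$ and $V=H^0\mathcal O(1)$.

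**Definition 1.1.** As in [CC], put $\phi_D(n)=h^0\mathcal O_C(D+nH)$ and

$$\Delta^1_D(n)=\phi_D(n)-\phi_D(n-1),\qquad \Delta^2_D(n)=\Delta^1_D(n)-\Delta^1_D(n-1).$$

The divisor $D$ is *$H$-primary* if $\phi_D(0)>0$ and $\phi_D(-1)=0$.

The number $\Delta^1_D(n)$ is the rank of the restriction of $H^0\mathcal O_C(D+nH)$ to a general plane section. Hence $0\le\Delta^1_D(n)\le d$.

**Remark 1.2.** For a coherent sheaf $\mathcal E$ and a linear subspace $X$, write $\mathcal E_X=\mathcal E\otimes\mathcal O_X$. Its support is $X\cap\operatorname{Supp}\mathcal E$. A short exact sequence of coherent sheaves stays exact on a general hyperplane, since such a hyperplane contains no associated point of the third term. A torsion free sheaf embeds in a sum of line bundles, so it stays torsion free on a general hyperplane. On a line, torsion free means locally free.

## 2. Basic Results.

We begin with a standard estimate.

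**Lemma 2.1.** *Let $\mathcal E$ be a torsion free sheaf on a plane, and let $\ell$ be a line such that $\mathcal E_\ell$ is locally free. Then*

$$h^0\mathcal E(-1)\le\binom{h^0\mathcal E_\ell}2,\qquad h^2\mathcal E\le\binom{h^1\mathcal E_\ell}2 .$$

*Proof.* Both $h^0\mathcal E(-i)$ and $h^2\mathcal E(i)$ vanish for $i\gg0$. So the sequences $0\to\mathcal E(i-1)\to\mathcal E(i)\to\mathcal E_\ell(i)\to0$ give

$$h^0\mathcal E(-1)\le\sum_{i\ge1}h^0\mathcal E_\ell(-i),\qquad h^2\mathcal E\le\sum_{i\ge1}h^1\mathcal E_\ell(i).$$

As $\mathcal E_\ell$ is a sum of line bundles, each of the sequences $h^0\mathcal E_\ell(-i)$ and $h^1\mathcal E_\ell(i)$, $i\ge0$, decreases strictly until it reaches zero. $\diamondsuit$

**Theorem 2.2 (Descent Lemma).** *Fix $D$ and $n$, and put $w=\Delta^1_D(n)$, $c=\Delta^2_D(n+1)$. Then $c\ge0$, and at least one of the following holds:*

*(i) $w\le\binom c2$;*

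*(ii) $\Gamma$ lies on a surface of degree at most $c$;*

*(iii) $d-w\le\binom{c+1}2$.*

*Proof.* Put $\mathcal L=\sigma_*\mathcal O_C(D+nH)$ and $A=H^0\mathcal L$. Let $B$ be the kernel of the multiplication map $A\otimes V\to H^0\mathcal L(1)$. The inclusion $B\subset A\otimes V$ defines a matrix of linear forms $M$, and an exact sequence

$$0\to\mathcal K\to B\otimes\mathcal O\xrightarrow{\ M\ }A\otimes\mathcal O(1)\to\mathcal Q\to0 .$$

By the definition of $B$, the evaluation map $A\otimes\mathcal O(1)\to\mathcal L(1)$ factors through $\mathcal Q$. Let $\mathcal T$ be the torsion subsheaf of $\mathcal Q$, and write

$$0\to\mathcal T\to\mathcal Q\to\mathcal F\to0 .$$

Now choose a general plane $\Pi=\{x=0\}$ and a general line $\ell=\{x=y=0\}$ in it. By remark 1.2, both sequences stay exact on $\Pi$ and on $\ell$, and $\mathcal K$ and $\mathcal F$ stay torsion free.

For $X=\Pi$ or $\ell$, let $G_X$ be the cokernel of $B\to A\otimes H^0\mathcal O_X(1)$. Since $(A\otimes V)/B$ embeds in $H^0\mathcal L(1)$, we have

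$$G_\Pi\subset H^0\mathcal L(1)/xA,\qquad G_\ell\subset H^0\mathcal L(1)/(xA+yA).$$

The first quotient has dimension $w+c$. The second has dimension $c$: the line $\ell$ misses $\Gamma$, so the Koszul complex $0\to\mathcal L(-1)\to\mathcal L^{\oplus2}\to\mathcal L(1)\to0$ of $x,y$ is exact, and $\dim(xA+yA)=2\phi_D(n)-\phi_D(n-1)$. In particular $c\ge0$.

Split the first sequence, restricted to $X$, at the image of $M$ and take cohomology. As $H^1\mathcal O_X$, $H^2\mathcal O_X$ and $H^1\mathcal O_X(1)$ vanish, we get an exact sequence

$$0\to H^1\mathcal K_X\to G_X\to H^0\mathcal Q_X\to H^2\mathcal K_X\to0 .$$

For $X=\ell$ the last term is zero and $\mathcal T_\ell$ has finite support. Therefore

$$h^0\mathcal F_\ell+h^0\mathcal T_\ell+h^1\mathcal K_\ell\le c.\tag{1}$$

For $X=\Pi$ we obtain

$$h^0\mathcal Q_\Pi\le w+c+h^2\mathcal K_\Pi.\tag{2}$$

The support $\Sigma$ of $\mathcal T$ has dimension at most $2$, so there are three cases.

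(i) *$\Gamma$ is not contained in $\Sigma$.* The image of $\mathcal T$ in $\mathcal L(1)$ has finite support, hence is zero. So the evaluation map factors through $\mathcal F$. Consequently the restriction map $A\to H^0\mathcal L_\Pi$, whose rank is $w$, factors through $H^0\mathcal F_\Pi(-1)$. By lemma 2.1 and (1),

$$w\le h^0\mathcal F_\Pi(-1)\le\binom c2 .$$

(ii) *$\Gamma$ lies on an irreducible surface $S\subset\Sigma$.* The line $\ell$ meets $S$ in $\deg S$ distinct points, all in the support of $\mathcal T_\ell$. By (1), $\deg S\le h^0\mathcal T_\ell\le c$.

(iii) *$\Gamma$ is an irreducible component of $\Sigma$.* The $d$ points of $\Gamma\cap\Pi$ lie on no other component. They are thus isolated in the support of $\mathcal T_\Pi$, and each carries a non-zero section supported at that point. By (2), lemma 2.1 and (1),

$$d\le h^0\mathcal T_\Pi\le h^0\mathcal Q_\Pi\le w+c+\binom c2=w+\binom{c+1}2.\qquad\diamondsuit$$

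This gives theorem 2.3 of [CC]. Indeed, if $\binom{t-1}2<w<d-\binom t2$ and $h^0\mathcal I_\Gamma(t-1)=0$, then each of the three alternatives forces $c\ge t$.

## 3. Numerical results.

Fix integers $s\ge1$ and $0\le N<d$.

**Definition 3.1.** An integer $c\ge0$ is *admissible* for an integer $w$ if

$$w\le\binom c2,\qquad\text{or}\qquad c\ge s,\qquad\text{or}\qquad d-w\le\binom{c+1}2 .$$

Every larger integer is then admissible too. Let $\mu(w)$ be the least admissible integer. Put $w_n=0$ for $n<0$, and

$$w_0=N+1,\qquad w_{n+1}=w_n+\mu(w_n)\quad(n\ge0).$$

Finally, put $\Delta(n)=w_n-w_{n-1}$.

**Lemma 3.2.** *The map $w\mapsto w+\mu(w)$ is non-decreasing.*

*Proof.* If $c$ is admissible for $w+1$, then $c+1$ is admissible for $w$. Hence $\mu(w)\le\mu(w+1)+1$. $\diamondsuit$

Nothing more is needed to prove that $\Delta$ is minimal. The rest of this section serves to put the bound in closed form.

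**Definition 3.3.** Let $T$ be the largest integer $\le s-1$ with $\binom{T+1}2\le N$, and put $R=N-\binom{T+1}2$. Write

$$d+T-R=ps-r,\quad 0\le r<s,\qquad\text{and put}\qquad m=s+p-T-2 .$$

Note that $R\le T$ if $N<\binom{s+1}2$, and in particular if $T<s-1$.

**Proposition 3.4.** *Assume $d+T-R>s^2-s$, that is, $p\ge s$. Then $\Delta(1),\dots,\Delta(m)$ is the list*

$$T+2,\,T+3,\dots,s;\qquad\underbrace{s,\dots,s}_{p-s};\qquad s-1,\dots,\widehat r,\dots,0,$$

*where the hat marks an omitted term and a block may be empty. Moreover $w_n=d$ for $n\ge m$, and*

$$\sum_{n=0}^m w_n=\frac{sp(s+p)}2-\binom{T+2}3+(m+1)(R-T)-\binom{r+1}2.\tag{3}$$

*Proof.* The list has $m$ terms. Since $N+1=\binom{T+2}2+R-T$, adding $N+1$ to their sum gives $ps-r+R-T=d$. Let $c$ be a term of the list, and let $w$ be $N+1$ plus the sum of the preceding terms. We check that $c=\mu(w)$.

First, $c$ is admissible. This is clear if $c=s$. If $c<s$ is in the first block, then $w=\binom c2+R-T\le\binom c2$. In the last block the terms decrease strictly, so $d-w\le\binom{c+1}2$.

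Next, if $c>0$ then $c-1$ is not admissible. Certainly $c-1<s$. In the first block $w\ge\binom c2-T$ and $T\le c-2$, while after it $w\ge\binom{s+1}2-T>\binom s2$. In both cases $w>\binom{c-1}2$. The terms following $c$ include all of $1,\dots,c-1$ with at most one exception, so $d-w>\binom c2$.

This identifies the list, and $w_n=d$ for $n\ge m$ because $\mu(d)=0$.

For (3), start from the symmetric sequence $1,2,\dots,s,\dots,s,\dots,2,1$ with places $j=0,\dots,s+p-2$ and sum $sp$. Give place $j$ the weight $s+p-1-j$. By symmetry the weighted sum is $sp(s+p)/2$. Now move the entries of places $0,\dots,T-1$ into place $T$, add $R-T$ in that place, and lower the last $r$ entries by one. These three operations contribute the other three terms of (3). The resulting sequence is $\Delta(j-T)$, whose weighted sum is $\sum_{i=0}^m(m+1-i)\Delta(i)=\sum_{n=0}^mw_n$. $\diamondsuit$

**Remark 3.5.** The range where $N$ is close to $d$ reduces to the previous one. Suppose that

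$$N\ge\binom s2\qquad\text{and}\qquad d-N-1=\binom{\tau+1}2+\nu,\quad 0\le\nu\le\tau<s.\tag{4}$$

Then $\tau+1$ is admissible for every $w\ge N+1$, so $\Delta$ does not change if $s$ is replaced by $\tau+1$. After this replacement $T=\tau$ and $d+T-R=(\tau+1)^2+\nu$, so proposition 3.4 applies. It shows that $\Delta(1),\Delta(2),\dots$ is the sequence $\tau,\tau-1,\dots,1,0,\dots$ with its first $\nu$ terms raised by one. Hence

$$\sum_{n\ge1}(d-w_n)=\sum_{i\ge1}(i-1)\Delta(i)=\binom{\tau+1}3+\binom\nu2 .$$

## 4. Applications to linear series.

From now on $\Gamma$ lies on no surface of degree less than $s$, and $D$ is an $H$-primary divisor moving in a $g^N_\delta$, complete or not. Thus $N+1\le\Delta^1_D(0)\le d$, and the notation of §3 applies.

**Proposition 4.1.** *We have $\Delta^1_D(n)\ge w_n$ for all $n$. Whenever $D+nH$ is non-special,*

$$\delta\ge g-nd-1+\sum_{j\le n}\sum_{i\le j}\Delta(i),$$

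*with equality if and only if $\Delta^2_D(i)=\Delta(i)$ for all $i\le n$. If $w_{n+1}=d$, then $D+nH$ is non-special, and equality holds if and only if $\Delta^2_D=\Delta$.*

*Proof.* The first assertion is clear for $n\le0$. If it holds for some $n\ge0$, then theorem 2.2 and lemma 3.2 give

$$\Delta^1_D(n+1)\ge\Delta^1_D(n)+\mu\big(\Delta^1_D(n)\big)\ge w_n+\mu(w_n)=w_{n+1}.$$

Summing, $\phi_D(n)\ge\sum_{j\le n}w_j$, with equality exactly when $\Delta^1_D(j)=w_j$ for all $j\le n$. The second assertion follows by Riemann–Roch.

If $w_{n+1}=d$, then $\Delta^1_D(j)=w_j=d$ for all $j>n$. So $h^1\mathcal O_C(D+jH)$ is constant for $j\ge n$, hence zero, and the last assertion follows. $\diamondsuit$

We can now prove the bound of Chiantini and Ciliberto. Their parameters are $\rho=p-s-2$ and $\epsilon=s-1-r$, so that

$$d-1=s(s+1)+\rho s+\epsilon+R-T,\qquad 0\le\epsilon<s .$$

**Theorem 4.2.** *(a) If $d+T-R>s^2-s$, then*

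$$\begin{aligned}\delta\ge{}& g+(T-\rho-2s)d-1+(\rho+1)\Big[R-T+\frac{3s^2+s}2+\frac s2(\rho+2)\Big]-\binom{s-\epsilon}2\\&+s^3+\frac32s^2+\frac s2-2sT+2sR-RT-\frac{T^3-3T^2+2T}6 .\end{aligned}$$

*(b) If (4) holds, then $\delta\ge g+N-\binom{\tau+1}3-\binom\nu2$.*

*When $d>s^2-s$, part (a) applies to every $N<\binom{s+1}2$, and at least one of (a), (b) applies to every $N$. In either part, equality holds if and only if $\Delta^2_D=\Delta$.*

*Proof.* For (a), take $n=m=2s-T+\rho$ in proposition 4.1. By (3),

$$\delta\ge g-md-1+\frac{sp(s+p)}2-\binom{T+2}3+(m+1)(R-T)-\binom{r+1}2.\tag{5}$$

This is the stated inequality, because $r+1=s-\epsilon$ and

$$\frac{sp(s+p)}2=s^3+\frac32s^2+\frac s2+(\rho+1)\Big[\frac{3s^2+s}2+\frac s2(\rho+2)\Big],$$

$$(m+1)(R-T)-\binom{T+2}3=(\rho+1+2s)(R-T)-RT-\frac{T^3-3T^2+2T}6 .$$

For (b), take $n\gg0$. Proposition 4.1 then reads $\delta\ge g+N-\sum_{j\ge1}(d-w_j)$, and remark 3.5 evaluates the sum. In both parts the case of equality is given by proposition 4.1.

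Finally let $d>s^2-s$. If $N<\binom{s+1}2$, then $R\le T$ and (a) applies. Otherwise $T=s-1$ and $d+T-R=d-N-1+\binom{s+1}2$. If (a) does not apply, then $d-N-1<\binom s2$, so (4) holds. $\diamondsuit$

**Remark 4.3.** For $N<\binom{s+1}2$, which is the first clause of definition 3.2 of [CC], part (a) is exactly theorem 4.4 of [CC]. For larger $N$ the printed parameters need small corrections, and theorem 4.2 implies the printed inequality, as follows.

The value of $R$ used there is at most ours, and $R$ has the positive coefficient $m+1$ in (5), so we may use ours. The second clause, whose condition we read as $T(N)\ge s-1$, gives our $\rho$ and $\epsilon$, and falls under (a). The third clause falls under (4), and amounts to putting $T=s-1$, $p=\tau+2$, $r=\tau+2-\nu$ in (5). The right hand side becomes

$$g-1-(p-1)d+p(N+1)+\Big[s\binom p2-\binom{s+1}3\Big]-\binom{r+1}2 .$$

As a function of $s\ge1$, the bracket is largest at $s=p-1$. Substituting this value and lowering $r$ by one can only increase the expression, and gives the bound in (b).

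Also, proposition 4.1 of [CC] states the case of equality without the restriction $i\le n$. The restriction is needed for small $n$: at $n=0$, every complete non-special primary series gives equality.

**Example 4.4.** We recall from [CC] why the bound is sharp. Let $C=\Gamma$ be a smooth complete intersection of type $(s,q)$ with $2\le s\le q$, so that $g-1=sq(s+q-4)/2$.

For $N=2$ we have $T=R=1$, $p=q$, $r=0$, and (5) reads $\delta\ge sq-1$. The planes through a point of $C$ attain this value. For $N=1$ we have $T=1$, $R=0$, $p=q+1$, $r=s-1$, and (5) gives Basili's bound $\delta\ge sq-q$ ([B]). It is attained when $C$ has a $q$-secant line.

**Remark 4.5.** For $D=0$ we have $N=T=R=0$, and (5) becomes (!). The proof of theorem 2.2 applies unchanged to $\mathcal L=\mathcal O_\Gamma(n)$, so the same argument gives (!) for the arithmetic genus of $\Gamma$, in every characteristic.
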